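\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{assume}[thm]{\bf Assumption}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{proposition}[thm]{\bf Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Vo}{V^{\rm o}}
\newcommand{\uo}{u^{\rm o}}

\title{A Short Proof of Stability and Convergence for Global Adaptive Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the main theorem of Jiang and Jiang on sum of squares (SOS) policy iteration for polynomial systems. The key estimate says that every iterate lies above the solution of the Hamilton-Jacobi-Bellman (HJB) equation. It is obtained here by minimizing a function over a compact set, with no use of trajectories, stability, or optimal control theory. A single induction then suffices, and the online version of the theorem follows. The same argument shows that, after one preliminary policy improvement, all the policies are globally stabilizing even if the HJB equation has no smooth solution. Two examples explain the conditions placed on the initial policy.
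\end{abstract}

\begin{IEEEkeywords}
Adaptive dynamic programming, policy iteration, sum of squares, comparison principle, global stabilization.
\end{IEEEkeywords}

\section{Introduction}
Dynamic programming \cite{bellman} reduces a continuous-time optimal control problem to the Hamilton-Jacobi-Bellman (HJB) equation, which can seldom be solved in closed form. Policy iteration replaces it with a sequence of linear equations \cite{kleinman,saridis}. These are usually approximated on a compact set, by Galerkin's method \cite{beard} or, in adaptive dynamic programming (ADP), from online data \cite{vrabie}. Jiang and Jiang \cite{JJ} obtained global guarantees for polynomial systems by relaxing each linear equation to a sum of squares (SOS) program \cite{parrilo}. Their main result \cite[Theorem 4.3]{JJ} says that the programs are feasible, the policies $u_i$ are globally stabilizing, and the cost functions $V_i$ decrease to a polynomial whose excess over the HJB solution $\Vo$ is bounded by an integral of its residual. Their online result \cite[Theorem 5.6]{JJ} is deduced from it.

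The crux is the inequality $V_i\ge\Vo$. The programs do not require $V_i$ to be positive or proper, and it is this inequality that makes $V_i$ a Lyapunov function for the next policy. In \cite{JJ} it is reached through the cost $J$. One shows that $u_i$ is stabilizing, integrates along its trajectories to get $V_i\ge J(\cdot,u_i)$, and invokes a verification theorem \cite[Theorem 3.19]{SJK} to get $J(\cdot,u_i)\ge\Vo$. Stability and positivity are thus proved together, in a second induction that follows the one for feasibility. The error bound is then derived by passing to the limit in a Hamilton-Jacobi inequality and applying a separate theorem on a relaxed control problem \cite[Theorem 3.3]{JJ}. We know of no simpler proof in the literature. Recent related work also bounds cost functions by integrating along trajectories \cite{liu}, or imposes positivity as an extra constraint and concludes local stability \cite{shahraki}. For the regularity questions raised by exact policy iteration, see \cite{lee,ehring}.

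The first and main contribution of this paper is a proof that needs neither the cost $J$, the verification theorem, the relaxed problem, nor the limit in the inequality. The idea is that, at every point other than the origin, the vector $f+gu_i$ is a descent direction for both $V_{i-1}$ and $V_i-\Vo+\varepsilon V_{i-1}$. On a sublevel set of the first function, the second can therefore be minimal only at the origin. This takes all differential equations out of the induction. The second contribution is a by-product: global stabilization does not depend on the existence of $\Vo$, provided the iteration begins with a policy improvement.

The devices used have well-known precedents. Examining an extremum after a strict perturbation is the standard way to prove comparison theorems for Hamilton-Jacobi equations \cite{CL,ishii}, and common descent directions are familiar in multiobjective optimization \cite{fliege}. The completion of squares, the monotone limit, the derivative computed for the error bound, and the reduction of the online method to the offline one are all found in \cite{JJ}, and are proved again here.

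Section \ref{sec:pre} fixes the setting. Section \ref{sec:cmp} proves the comparison lemma, and Section \ref{sec:sos} the main theorem. Section \ref{sec:online} treats online learning. Section \ref{sec:ex} contains the two examples, and Section \ref{sec:end} concludes.

{\it Notations:} We follow \cite{JJ}, whose results are quoted by their numbers in the arXiv version. The class $\cC^1$ consists of the continuously differentiable functions on $\RR^n$, and $\cP\subset\cC^1$ of those that are positive definite and proper. We write $|u|_R^2=u^TRu$. The vector $\vec m_{a,b}(x)$ lists the monomials of degrees $a$ through $b$, and $\RR[x]_{a,b}$ is their span. A polynomial is SOS if it is a sum of squares of polynomials. Inequalities between functions hold at every point. A policy is globally stabilizing if it renders the origin globally asymptotically stable.

\section{Problem formulation and preliminaries}
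\label{sec:pre}
\subsection{Problem formulation}
The plant is
\begin{equation}
\dot x=f(x)+g(x)u,\qquad x\in\RR^n,\ u\in\RR^m,\label{eq:sys}
\end{equation}
with $f$ and $g$ polynomial and $f(0)=0$. The running cost is $\rho(x,u)=q(x)+|u|_R^2$. Here $q$ is a positive definite polynomial and, as in the two theorems of \cite{JJ} to be proved, $R$ is a constant symmetric positive definite matrix. For $V\in\cC^1$, put
\begin{align}
\cL(V,u)&=-\nabla V^T(f+gu)-\rho(x,u),\label{eq:L}\\
\kappa_V&=-\tfrac12R^{-1}g^T\nabla V,\nonumber\\
\cH(V)&=\nabla V^Tf+q-|\kappa_V|_R^2.\nonumber
\end{align}
Substituting $g^T\nabla V=-2R\kappa_V$ in \eqref{eq:L} and completing the square gives
\begin{equation}
\cL(V,u)=-\cH(V)-|u-\kappa_V|_R^2.\label{eq:sq}
\end{equation}

\begin{assume}\label{a:hjb}
The HJB equation $\cH(\Vo)=0$ has a solution $\Vo\in\cP$.
\end{assume}

Let $\uo=\kappa_{\Vo}$. This policy minimizes $J=\int_0^\infty\rho\,dt$, but we shall not use that fact. All we need is that, by \eqref{eq:sq}, $\cL(\Vo,u)\le0$ for every $u$, with equality for $u=\uo$.

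\subsection{Stability}
Since $\uo$ is only known to be continuous, we recall Lyapunov's theorem \cite{khalil} in a form that does not require unique solutions.

\begin{lemma}\label{l:lyap}
A continuous policy $u$ is globally stabilizing if $\cL(W,u)\ge0$ for some $W\in\cP$.
\end{lemma}
\begin{IEEEproof}
Every closed-loop solution satisfies $\dot W\le-q$. The sublevel sets of $W$ are compact and shrink to the origin, so solutions exist for all $t\ge0$ and the origin is stable. On a shell $\{a\le W\le b\}$ with $a>0$, the function $q$ is bounded away from zero, so no solution stays there forever. Hence $W(x(t))\to0$, and $x(t)\to0$.
\end{IEEEproof}

\section{Comparison of cost functions}
\label{sec:cmp}
The next lemma carries the proof. It involves no differential equation, and $u$ need not even be continuous.

\begin{lemma}\label{l:cmp}
Let $u:\RR^n\to\RR^m$ satisfy $\cL(W,u)\ge0$ for some $W\in\cP$. If $V,S\in\cC^1$ vanish at the origin, then
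\[
\cL(V,u)\ge\cL(S,u)\quad\Longrightarrow\quad V\ge S.
\]
\end{lemma}
\begin{IEEEproof}
Fix $x_0$ and $\varepsilon>0$. Let $z$ minimize $D=V-S+\varepsilon W$ on the compact set $\{W\le W(x_0)\}$, and put $v=f(z)+g(z)u(z)$. If $z\ne0$, then \eqref{eq:L} gives
\[
\nabla W(z)^Tv\le-q(z)<0,\qquad\nabla(V-S)(z)^Tv\le0.
\]
A short step from $z$ along $v$ would then stay in the set and decrease $D$. So $z=0$, and $D(x_0)\ge D(0)=0$. Now let $\varepsilon\to0$.
\end{IEEEproof}

\begin{remark}
For linear systems and quadratic functions, this is the monotonicity of the Lyapunov equation on which \cite{kleinman} rests. For continuous $u$, the classical route is to establish stability first, and then to note that $V-S$ decreases to zero along trajectories. That route is taken for exact policy evaluation in \cite[Appendix B]{JJ}.
\end{remark}

\section{SOS-based policy iteration for polynomial systems}
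\label{sec:sos}
\subsection{The iteration}
Fix an integer $r\ge1$ and a compact neighborhood $\Omega$ of the origin.

\begin{assume}\label{a:poly}
A function $V_0\in\RR[x]_{2,2r}\cap\cP$ and a polynomial policy $u_1$ are given, and $\cL(V_0,u_1)$ is SOS.
\end{assume}

Assumption 4.1 of \cite{JJ} calls $u_1$ smooth, while the text preceding it takes policies to be polynomial. The latter reading is the necessary one; see Remark \ref{r:smooth}. For $i=1,2,\ldots$, the algorithm performs two steps.

\begin{enumerate}
\item[1)] {\it Policy evaluation:} Obtain $V_i$ from the program
\begin{equation}
\begin{aligned}
\min_{V\in\RR[x]_{2,2r}}\ &\int_\Omega V(x)\,dx\\
\text{s.t.}\quad&\cL(V,u_i)\text{ and }V_{i-1}-V\text{ are SOS}.
\end{aligned}\label{eq:prog}
\end{equation}
\item[2)] {\it Policy improvement:} Set $u_{i+1}=\kappa_{V_i}$.
\end{enumerate}

In \cite{JJ}, $V_i$ is a minimizer. Below it may be any feasible point. The Appendix confirms that minimizers exist.

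\subsection{Feasibility, stability and convergence}

\begin{thm}[{\cite[Theorem 4.3]{JJ}}]\label{t:main}
Let Assumptions \ref{a:hjb} and \ref{a:poly} hold. Then, for every $i\ge1$:
\begin{enumerate}
\item[1)] The program \eqref{eq:prog} is feasible.
\item[2)] The policy $u_i$ is globally stabilizing.
\item[3)] $V_i\in\cP$ and $\Vo\le V_i\le V_{i-1}$.
\item[4)] The sequence $\{V_i\}$ converges pointwise to some $V^*\in\RR[x]_{2,2r}\cap\cP$.
\item[5)] Every solution of \eqref{eq:sys} with $u=\uo$ and $x(0)=x_0$ satisfies
\[
0\le V^*(x_0)-\Vo(x_0)\le-\int_0^\infty\cH(V^*)(x(t))\,dt.
\]
\end{enumerate}
\end{thm}

\begin{IEEEproof}
1)--3) We show by induction that each pair $(V_{i-1},u_i)$ satisfies Assumption \ref{a:poly}. Suppose this pair does. Then $V_{i-1}$ is feasible for \eqref{eq:prog}, which is 1), and Lemma \ref{l:lyap} gives 2). Any feasible $V_i$ satisfies $V_i\le V_{i-1}$ and
\[
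\cL(V_i,u_i)\ge0\ge\cL(\Vo,u_i).
\]
Lemma \ref{l:cmp} with $W=V_{i-1}$ yields $V_i\ge\Vo$. Hence $V_i\in\cP$, and 3) holds. Finally, $u_{i+1}$ is polynomial, and by \eqref{eq:sq},
\begin{equation}
\cL(V_i,u_{i+1})=\cL(V_i,u_i)+|u_i-u_{i+1}|_R^2,\label{eq:step}
\end{equation}
which is SOS. This closes the induction.

4) By 3), $V_i$ decreases pointwise to a function $V^*\ge\Vo$. Interpolation on the grid $\{0,\ldots,2r\}^n$ expresses the coefficients of $V_i$ as fixed linear combinations of its values, so they converge too. Thus $V^*\in\RR[x]_{2,2r}$, and $V^*\ge\Vo$ gives $V^*\in\cP$.

5) The first inequality has just been shown. Since $\cL(\Vo,\uo)=0$, Lemma \ref{l:lyap} gives $x(t)\to0$, while \eqref{eq:L} and \eqref{eq:sq} give
\[
\tfrac{d}{dt}(V^*-\Vo)=-\cL(V^*,\uo)=\cH(V^*)+|\uo-\kappa_{V^*}|_R^2.
\]
Integrating over $[0,T]$ and letting $T\to\infty$, we obtain the following identity in $[0,+\infty]$, which implies the second inequality:
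\begin{multline*}
-\int_0^\infty\cH(V^*)\,dt\\
=V^*(x_0)-\Vo(x_0)+\int_0^\infty|\uo-\kappa_{V^*}|_R^2\,dt.
\end{multline*}
\end{IEEEproof}

\begin{remark}
Property 2) is never fed back into the induction. Trajectories enter only in 2) and 5), whose statements concern them. Properties 1), 3) and 4) use nothing beyond \eqref{eq:sq}, the existence of a minimum on a compact set, and polynomial interpolation.
\end{remark}

\begin{remark}\label{r:smooth}
That $u_1$ is polynomial was used only to make the last term of \eqref{eq:step} SOS for $i=1$. If $u_1$ is merely continuous, the same induction, with the hypothesis ``$V_{i-1}\in\cP$ and $\cL(V_{i-1},u_i)\ge0$'', proves 2)--5) whenever the iterates exist. Property 1), however, can be false for a smooth $u_1$ that is not polynomial (Section \ref{sec:motzkin}).
\end{remark}

\section{Global adaptive dynamic programming for uncertain polynomial systems}
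\label{sec:online}
When $f$ and $g$ are unknown, the method of \cite{JJ} collects data from
\begin{equation}
\dot x=f+g(u_i+e),\label{eq:noise}
\end{equation}
where $e(t)$ is a bounded exploration signal.

\subsection{Forward completeness}
The following result is not needed for either theorem of \cite{JJ}. It shows what Lemma \ref{l:cmp} gives in the absence of Assumption \ref{a:hjb}, which is hard to check for an unknown plant. Its hypothesis on $u_1$ can be met by one policy improvement: by \eqref{eq:sq}, if $(V_0,u_1)$ satisfies Assumption \ref{a:poly}, then so does $(V_0,\kappa_{V_0})$. Note that forming $\kappa_{V_0}$ requires $g^T\nabla V_0$.

\begin{proposition}\label{p:fc}
Suppose only that Assumption \ref{a:poly} holds, with $u_1=\kappa_{V_0}$. Then, for every $i\ge1$, the program \eqref{eq:prog} is feasible, $u_i$ is globally stabilizing, and all solutions of \eqref{eq:noise} exist for all $t\ge0$.
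\end{proposition}
\begin{IEEEproof}
Feasibility follows from \eqref{eq:step} as before. Define $W_0=V_0$ and $W_i=\frac14W_{i-1}+\frac34V_i$. We claim that $W_i\in\cP$ and
\begin{equation}
\cL(W_i,u)\ge-\tfrac32|u-u_{i+1}|_R^2\quad\text{for all }u.\label{eq:W}
\end{equation}
For $i=0$, this follows from \eqref{eq:sq}. Assume it for $i-1$, so that $\cL(W_{i-1},u_i)\ge0$. Since $\cL(V_i,u_i)\ge0\ge\cL(0,u_i)$, Lemma \ref{l:cmp} gives $V_i\ge0$, and hence $W_i\in\cP$. Put $a=u-u_{i+1}$ and $b=u_{i+1}-u_i$. The induction hypothesis and \eqref{eq:sq} give, respectively,
\begin{align*}
\cL(W_{i-1},u)&\ge-\tfrac32|a+b|_R^2\ge-3|a|_R^2-3|b|_R^2,\\
\cL(V_i,u)&=\cL(V_i,u_i)+|b|_R^2-|a|_R^2\ge|b|_R^2-|a|_R^2.
\end{align*}
As $\cL$ is affine in its first argument, averaging with weights $\frac14$ and $\frac34$ proves \eqref{eq:W}.

Lemma \ref{l:lyap} with $W=W_{i-1}$ now shows that $u_i$ is globally stabilizing. Along \eqref{eq:noise} we have $\dot W_{i-1}\le\frac32|e|_R^2$, which excludes finite escape.
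\end{IEEEproof}

\subsection{Online implementation}
Return to any $u_1$ allowed by Assumption \ref{a:poly}. Choose an integer $d$ with
\begin{align*}
d&\ge\max\{\deg u_1,\ \deg g+2r-1\},\\
2d&\ge\max\{\deg q,\ \deg f+2r-1\}.
\end{align*}
Evaluating $\cL(V_0,u_1)\ge0$ at the origin shows that $u_1(0)=0$. Hence every $V=p^T\vec m_{2,2r}$ has representations
\begin{equation}
\cL(V,u_i)=l^T\vec m_{2,2d},\qquad\kappa_V=K\vec m_{1,d}.\label{eq:coef}
\end{equation}

Sample a solution of \eqref{eq:noise} at times $t_0<t_1<\cdots<t_N$. Let the $k$-th rows of $\Phi_i$, $\Xi_i$ and $\Theta_i$ be, respectively,
\begin{gather*}
-\int_{t_{k-1}}^{t_k}\left[\,\vec m_{2,2d}^T\quad 2\vec m_{1,d}^T\otimes e^TR\,\right]dt,\\
\int_{t_{k-1}}^{t_k}\rho(x,u_i)\,dt,\qquad\vec m_{2,2r}^T(x(t))\Big|_{t_{k-1}}^{t_k}.
\end{gather*}
The online step minimizes $\int_\Omega p^T\vec m_{2,2r}\,dx$ over the triples $(p,l,K)$ for which
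\begin{equation}
\Phi_i\begin{bmatrix}l\\ {\rm vec}(K)\end{bmatrix}=\Xi_i+\Theta_ip\label{eq:data}
\end{equation}
and both $l^T\vec m_{2,2d}$ and $V_{i-1}-p^T\vec m_{2,2r}$ are SOS. It returns $V_i=p^T\vec m_{2,2r}$ and $u_{i+1}=K\vec m_{1,d}$.

\begin{assume}\label{a:rank}
At each step, the collected data give a matrix $\Phi_i$ of full column rank.
\end{assume}

Assumption \ref{a:hjb} is not listed in \cite[Theorem 5.6]{JJ}, but it is implicit there, since the conclusions refer to $\Vo$ and $\uo$.

\begin{thm}[{\cite[Theorem 5.6]{JJ}}]
Let Assumptions \ref{a:hjb}, \ref{a:poly} and \ref{a:rank} hold. Then every online program is feasible, and the online iterates have properties 2)--5) of Theorem \ref{t:main}.
\end{thm}
\begin{IEEEproof}
Fix $p$. Along \eqref{eq:noise},
\[
\dot V=-\rho(x,u_i)-\cL(V,u_i)-2e^TR\kappa_V.
\]
Integration over the sampling intervals shows that the pair $(l,K)$ in \eqref{eq:coef} solves \eqref{eq:data}. By the rank condition, no other pair does. The online step is therefore \eqref{eq:prog} followed by $u_{i+1}=\kappa_{V_i}$, and Theorem \ref{t:main} applies.
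\end{IEEEproof}

\section{Examples}
\label{sec:ex}
\subsection{A scalar system with finite escape}
Take $\dot x=-x+x^2u$, $q=x^2$ and $R=1$. The pair $V_0=x^2$, $u_1=0$ satisfies Assumption \ref{a:poly}, since $\cL(V_0,u_1)=x^2$. Assumption \ref{a:hjb} holds with
\[
\Vo(x)=\int_0^x\frac{2s\,ds}{1+\sqrt{1+s^4}},
\]
which grows like $2\log|x|$. For $i=1$ and $e\equiv1$, however, \eqref{eq:noise} has the solution $x(t)=2/(2-\exp t)$, which escapes at $t=\log2$. So the condition on $u_1$ in Proposition \ref{p:fc} cannot simply be dropped. Some such condition is also needed for the case $i=1$ of \cite[Proposition 5.3]{JJ}.

\subsection{A smooth initial policy that is not polynomial}
\label{sec:motzkin}
The Motzkin form
\[
M=x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2
\]
is nonnegative but not SOS \cite{motzkin}. Take $n=m=3$, $r=1$, $g=R=I$, and
\[
f=(-\tfrac12x_1M,\,0,\,0)^T,\qquad q=|x|^2+x_1^2M.
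\]
Then $\Vo=|x|^2$ solves the HJB equation. For $V_0=2|x|^2$ we have $\kappa_{V_0}=-2x$ and $-\cH(V_0)=x_1^2M+3|x|^2$. By \eqref{eq:sq}, the smooth policy
\[
u_1=-2x-\big(x_1\sqrt{M+3},\ \sqrt3\,x_2,\ \sqrt3\,x_3\big)^T
\]
gives $\cL(V_0,u_1)=0$, which is SOS. Lemma \ref{l:cmp} with $S=W=V_0$ forces $V_1=V_0$, so $u_2=-2x$. For $V=x^TPx$ with $P$ symmetric, put $\lambda=(Px)_1-x_1$. Then
\[
\cL(V,u_2)=\lambda x_1M+4x^TPx-5|x|^2.
\]

Suppose this is SOS. Then so is its part $\lambda x_1M$ of degree eight. Each square in that part vanishes on $x_1=0$, so $\lambda x_1M=x_1^2\sigma$ with $\sigma$ SOS. Since $x_1$ does not divide $M$, we get $\lambda=cx_1$ and $cM=\sigma$, whence $c=0$. Thus $P_{11}=1$, and $\cL(V,u_2)$ equals $-1$ at $(1,0,0)$, a contradiction. The second program is therefore infeasible.

\section{Conclusions}
\label{sec:end}
The guarantees of global ADP rest on a completed square and on one minimization over a sublevel set. The minimization replaces the passage through stability, the integral cost and the verification theorem, and leaves a single induction. It also gives global stabilization without a smooth HJB solution, when the first policy is $\kappa_{V_0}$. Since only feasibility of the iterates is used, the conclusions persist if the objective is changed or a solver stops at a feasible point.

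\appendices
\section{Existence of minimizers}
Under Assumptions \ref{a:hjb} and \ref{a:poly}, every feasible $V$ in \eqref{eq:prog} satisfies $0\le V\le V_{i-1}$. By interpolation, its coefficients are bounded.

The feasible set is also closed, because the SOS polynomials of degree at most $2k$ form a closed cone. To recall why, write such a polynomial as $\vec m_{0,k}^TG\,\vec m_{0,k}$ with $G\succeq0$. Its integral over $\Omega$ is ${\rm tr}(GA)$, where $A=\int_\Omega\vec m_{0,k}\vec m_{0,k}^T\,dx\succ0$. A convergent sequence of such polynomials thus has bounded matrices $G$, and any limit point of these represents the limit polynomial.

The feasible set is nonempty and compact, so the linear objective attains its minimum.

\end{document}
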